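\documentclass[a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Paragraph}[1]{\smallskip\noindent\textbf{#1.}}
\newcommand{\Topic}[1]{\smallskip\noindent\emph{#1.}}
\newcommand{\nwa}{\mathbb{A}}
\newcommand{\PSPACE}{\textsc{PSpace}}
\newcommand{\EXPSPACE}{\textsc{ExpSpace}}
\newcommand{\LS}{(\textsc{LimAvg};\textsc{Sum}^+)}

\title{Emptiness of Bidirectional Nested Weighted Automata by Pumping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nested weighted automata (NWA) specify quantitative properties such as average
response time. Chatterjee, Henzinger and Otop showed that emptiness is
\PSPACE-hard and in \EXPSPACE{} for bidirectional NWA of finite width whose master
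takes the limit average and whose slaves take the absolute sum. Their proof inserts
barrier words into runs and then appeals to a second decision procedure, for
bounded width. First, we give a short, self-contained proof that needs neither
step. We describe each piece of a run by a matrix, and show that a shortest
sufficiently cheap piece contains a cycle that can be pumped at linear cost.
Second, one further lemma shows that this cycle can be chosen of exponential
length. Thus the problem is \PSPACE-complete.
\end{abstract}

\section{Introduction}

We revisit the emptiness problem for bidirectional nested weighted
automata~\cite{bidir}. We simplify the proof of the known complexity bounds, and
then improve the upper bound to match the lower one. We first recall the model and
the earlier proof, and then describe our contributions.

\Topic{Nested weighted automata}
In a nested weighted automaton (NWA)~\cite{nested}, a master automaton reads an
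infinite word and invokes slave automata along the way. Each slave reads a finite
part of the word and returns a number, and the master aggregates these numbers.
When slaves add up absolute weights and the master takes the long-run average, we
speak of $\LS$-automata. The standard example is average response time, where each
request starts a slave that counts the letters up to the next grant.

\Topic{Bidirectional NWA}
Chatterjee, Henzinger and Otop~\cite{bidir} allow slaves to walk backward as well
as forward. Their main result \cite[Theorem~11, Section~5.2 of the arXiv
version]{bidir} concerns $\LS$-automata of finite width, in which each position is
read by finitely many slaves. It states that emptiness is \PSPACE-hard and in
\EXPSPACE. The proof determinizes the automaton, constructs barrier words that
satisfy six conditions, and estimates how inserting a barrier changes the partial
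sums. This leads to an automaton of exponential width, which is handled by a
separate theorem on NWA of bounded width.

\Topic{Our contributions}
We use a direct pumping argument instead.
\begin{enumerate}
\item \emph{A simpler proof} (Theorem~\ref{th:exp}). A piece of a run is described
by one triangular matrix, and both walking directions obey the same product rule.
Low-valued runs are witnessed by four finite paths, which we call a \emph{pump}.
We find a pump by a minimal-counterexample argument and an induction on matrix
rank. The algorithm guesses the four paths and multiplies matrices.
\item \emph{A tight bound} (Theorem~\ref{th:pspace}). Pumps can be made
exponentially short, so the same algorithm runs in polynomial space. The first
proof does not depend on this addition.
\end{enumerate}
The only results we use without proof are Savitch's theorem, that nondeterministic
space $s\ge\log$ is contained in deterministic space $O(s^2)$~\cite{savitch}, and
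Kozen's theorem, that it is \PSPACE-hard to decide whether a given list of
deterministic finite automata accepts a common word~\cite{kozen}.

\Topic{Related works}
The closest works are~\cite{bidir}, the forward-only \EXPSPACE{} bound
of~\cite{nested}, and the study of bounded width in~\cite{width}. A recent tool
paper~\cite{quak} still lists \EXPSPACE{} for the forward-only problem (in its dual
form, with negated weights), and we know of no earlier polynomial-space bound.
Several of our ingredients have precedents. Configurations, and the merging of
slaves that meet in one state (Lemma~\ref{l:simple}), come
from~\cite{nested,bidir}. Cycle deletion similar to Lemma~\ref{l:short} occurs
inside the barrier construction of~\cite{bidir}. Cycles whose quadratic cost term
vanishes were used for vector addition systems in~\cite{vass}. The rank argument in
Lemma~\ref{l:rank} is a matrix form of a classical way of finding idempotent
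factors in long words~\cite{brown,simon,jecker}, and its doubly exponential
recursion resembles Rackoff's~\cite{rackoff}.

The body of the paper contains the definitions, statements and key ideas. Complete
proofs are in the appendix.

\section{Definitions}

We use the model of~\cite{bidir}, specialized to the value functions we need.

\Paragraph{Nested weighted automata}
A \emph{bidirectional $\LS$-automaton} $\nwa$ consists of a nondeterministic
B\"uchi automaton, the \emph{master}, and finitely many \emph{slave automata}. A
slave automaton is a nondeterministic finite automaton with integer weights on its
transitions, and is declared \emph{forward} or \emph{backward}. Each transition of
the master is labeled with a slave automaton.

\Paragraph{Runs and values}
A \emph{run} on an infinite word $w=w[1]w[2]\cdots$ consists of a run of the master
and, for each position $i$, a run of the slave automaton that labels the $i$-th
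master transition. We call the latter run the \emph{slave invoked at $i$}. A
forward slave reads a finite prefix of $w[i]w[i+1]\cdots$, and a backward slave
reads a prefix of $w[i]w[i-1]\cdots w[1]$. If this prefix is empty, position $i$ is
\emph{silent}. Otherwise, the \emph{value} of the slave is the sum of the absolute
values of its weights.

The run is \emph{accepting} if the master and all slaves accept and infinitely many
positions are non-silent. Let $N_t$ be the number of non-silent positions up to
$t$, and let $W_t$ be the total value of the slaves invoked there. The \emph{value
of the run} is $\liminf_{t\to\infty}W_t/N_t$. The \emph{value of a word} is the
infimum of the values of its accepting runs.

\Paragraph{Finite width}
We say that $\nwa$ has \emph{finite width} if, in each accepting run, each position
is read by only finitely many slaves. This always holds when there are no backward
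slaves.

\Paragraph{Emptiness}
The input is $\nwa$ and a rational threshold $\lambda$, and the question is whether
some word has value at most $\lambda$. All numbers are written in binary. Values
are nonnegative, so we assume $\lambda\ge0$.

\section{Finite-width case}
\label{s:finite}

In this section we describe runs by paths and matrices, define pumps, and obtain
the theorem of~\cite{bidir}. We fix $\nwa$ of finite width and replace all weights
by their absolute values. Let $C\ge1$ be an integer bound on the weights, let $Q$
be the disjoint union of the state sets of the slave automata, and let $n=|Q|$.
Each state in $Q$ is forward or backward, according to its automaton.

\subsection{The graph of configurations}

\Paragraph{Cuts and moves}
\emph{Cut} $t$ is the boundary between positions $t$ and $t+1$. A slave
\emph{crosses} this cut if it reads both positions, and its state \emph{at} the cut
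is its state between the two readings. A \emph{move} is a slave transition with a
flag \emph{go} or \emph{stop}; the flag \emph{stop} requires an accepting target.

\Paragraph{Configurations and steps}
A \emph{configuration} is a pair $(p,S)$ of a master state and a set $S\subseteq
Q$. It is \emph{initial} if $p$ is initial and $S=\emptyset$. A \emph{step} from
$(p,S)$ to $(p',S')$ consists of
\begin{enumerate}
\item a master transition $(p,\sigma,p')$;
\item one move on $\sigma$ from each forward state of $S$ and from each backward
state of $S'$;
\item for the invoked slave automaton, either a move on $\sigma$ from an initial
state, or the mark \emph{silent}, which requires an accepting initial state.
\end{enumerate}
The target of each \emph{go} move must lie in $S'$ if it is forward, and in $S$ if
it is backward. A \emph{path} is a sequence of consecutive steps, and a
\emph{factor} is a contiguous subpath. For a finite path $u$, we write $|u|$ for
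its length and $N(u)$ for its number of non-silent steps.

An infinite path from an initial configuration prescribes the behavior of every
slave: it first performs the move from item~3, and then follows the moves from
item~2 until a \emph{stop}. Backward slaves stop at position~$1$ at the latest.
Hence the path defines an accepting run provided that all forward slaves stop, the
master accepts, and infinitely many steps are non-silent.

\Paragraph{The matrix of a path}
A forward slave enters a finite path $u$ at the left end and may leave it at the
right end. A backward slave does the opposite. We record the following data.
\begin{itemize}
\item The number $c(u)$ is the total weight collected within $u$ by the slaves
invoked in $u$.
\item The $Q\times Q$ matrix $A(u)$ has entry $1$ at $(q,q')$ if the moves of $u$
carry a slave through all of $u$, with state $q$ at the left end and $q'$ at the
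right end. Its other entries are $0$.
\item The row vector $\ell(u)$ and the column vector $r(u)$ have the following
entries.
\end{itemize}
\begin{center}
\begin{tabular}{|l|p{5.6cm}|p{5.6cm}|}
\hline
 & $\ell(u)_q$ (refers to the right end) & $r(u)_q$ (refers to the left end)\\
\hline
$q$ forward & number of slaves invoked in $u$ that leave in state $q$
 & weight collected in $u$ by a slave that enters in state $q$\\
\hline
$q$ backward & weight collected in $u$ by a slave that enters in state $q$
 & number of slaves invoked in $u$ that leave in state $q$\\
\hline
\end{tabular}
\end{center}
Entries for states absent from the relevant end configuration are $0$, except that
the empty path $\varepsilon$ has $A(\varepsilon)=I$. Splitting each slave at the
cut between $u$ and $v$ gives, in both directions alike,
\begin{equation}\label{e:product}
\begin{aligned}
A(uv)&=A(u)A(v), & \ell(uv)&=\ell(u)A(v)+\ell(v),\\
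c(uv)&=c(u)+\ell(u)r(v)+c(v), & r(uv)&=r(u)+A(u)r(v).
\end{aligned}
\end{equation}
Equivalently, $M(uv)=M(u)M(v)$ for the nonnegative integer matrices
\[
M(u)=\begin{pmatrix}1&\ell(u)&c(u)\\0&A(u)&r(u)\\0&0&1\end{pmatrix}.
\]
The entries of $\ell(u)$ and $r(u)$ are at most $C|u|$, and $c(u)\le C|u|^2$. The
matrix $A(u)$ encodes the partial function on $Q$ that sends an entering state to
the leaving state, so it takes at most $(n+1)^n$ values. We put
\[
L=(\text{number of configurations})\cdot(n+1)^{2n},
\]
which is at most exponential in the size $|\nwa|$.

\begin{example}
For average response time, a slave waits in a state $q$ and collects weight $1$ per
letter. Let $e$ be the step that reads a request while $q$ is occupied. On the
coordinate $q$ we have $A(e)=\ell(e)=r(e)=c(e)=1$, so $c(e^k)=k(k+1)/2$ is
quadratic in $k$. A cycle that contains a grant has $A=0$, and the cost of its
powers is linear.
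\end{example}

\subsection{Pumps}

\Paragraph{Frames}
A \emph{base} is a configuration that has an accepting master state and is
reachable from an initial configuration. A pair of paths $(x,y)$ is a \emph{frame}
for $u$ if $xuy$ is a path from a base to itself and $A(x)=A(y)=0$. Let $\vec r(y)$
be $r(y)$ with its backward entries set to $0$, and put
\[
\alpha_x=(1,\ \ell(x),\ 0),\qquad
\beta_y=\begin{pmatrix}0\\ \vec r(y)\\ 1\end{pmatrix}.
\]
Then $\alpha_xM(u)\beta_y=c(u)+\ell(x)r(u)+\ell(xu)\vec r(y)$. We discard the
backward entries because slaves invoked after position $t$ do not contribute to
$W_t$, even if they walk back past $t$.

Suppose that the path of a run begins with $zxuy$, where $A(x)=A(y)=0$, and let
$t=|zxu|$. The slaves invoked up to $t$ collect $c(zxu)$ up to position $t$, and
$\ell(zxu)\vec r(y)$ afterwards. Since $\ell(zx)=\ell(x)$, we obtain
\begin{equation}\label{e:sum}
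W_t=c(zx)+\alpha_xM(u)\beta_y .
\end{equation}
If $(x,y)$ is a frame for $aub$, then $(xa,by)$ is a frame for $u$, and
\eqref{e:product} gives, entrywise,
\begin{equation}\label{e:reframe}
\alpha_{xa}\le\alpha_xM(a),\qquad \beta_{by}\le M(b)\beta_y .
\end{equation}

\Paragraph{Linear pairs}
We say that $h$ \emph{fits} $g$ if $ghg$ is a path and $A(ghg)=A(g)$. For $h,h'$
that fit $g$, we define
\[
D(g,h)=M(ghg)-M(g),\qquad \kappa_g(h,h')=\ell(gh)\,A(g)\,r(h'g).
\]
The pair $(g,h)$ is \emph{linear} if $h$ fits $g$ and $\kappa_g(h,h)=0$. In that
case each repetition of $hg$ adds exactly $D(g,h)$ to the matrix of $g(hg)^k$
(Lemma~\ref{l:iterate}).

\begin{definition}
A \emph{pump} is a tuple $(x,g,h,y)$ such that $(g,h)$ is linear, $(x,y)$ is a
frame for $ghg$, and $N(hg)>0$. Its \emph{ratio} is
$\alpha_xD(g,h)\beta_y/N(hg)$, and its \emph{length} is the greatest length of its
four paths.
\end{definition}

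\subsection{The exponential-space bound}

The next two lemmas translate between pumps and runs.

\begin{lemma}\label{l:sound}
For every pump there is an accepting run whose value is at most the ratio of the
pump.
\end{lemma}

\begin{lemma}\label{l:complete}
If some accepting run has value less than $\mu$, then there is a pump of ratio less
than $\mu$ and length at most $R$. The bound $R$ depends only on $\nwa$ and
$\lceil\mu\rceil$, and is at most doubly exponential in
$|\nwa|+\log\lceil\mu\rceil$.
\end{lemma}

\begin{theorem}[\cite{bidir}]\label{th:exp}
For bidirectional $\LS$-automata of finite width, emptiness is \PSPACE-hard and
belongs to \EXPSPACE.
\end{theorem}

\Topic{Key ideas}
Lemma~\ref{l:sound} follows by repeating $hg$ more and more often. For
Lemma~\ref{l:complete}, we take a shortest framed path on which the cost minus
$\mu$ times the number of slaves is very negative. No factor of this path can be
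expensive, since we could replace it by a short one. A long path without expensive
factors contains a linear pair, as otherwise some factor has quadratic cost. By
minimality, deleting the cycle of this pair makes the path worse, which means that
the cycle has ratio below $\mu$.

\section{The polynomial-space bound}
\label{s:pspace}

In this section we shorten pumps, which improves the bound of
Theorem~\ref{th:exp}.

\begin{lemma}\label{l:small}
There is a bound $R'$, at most exponential in $|\nwa|$ and independent of $\mu$,
such that if some pump has ratio less than $\mu$, then so does some pump of length
at most $R'$.
\end{lemma}

\begin{theorem}\label{th:pspace}
For bidirectional $\LS$-automata of finite width, emptiness is \PSPACE-complete.
The same holds for forward-only $\LS$-automata.
\end{theorem}

\Topic{Key ideas}
We first make $x$, $g$ and $y$ short, and then choose $h$ as short as possible. The
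two sides of a cut $h=ab$ interact through the product $\ell(a)r(b)$. If both
vectors were large in the same coordinate, shortening one of the two sides would
give a shorter pump. So one of them is small in each coordinate. It then suffices
to remember both vectors up to an exponential threshold, and a repetition of these
data yields a short cycle of linear cost.

\section{Discussion and Conclusion}

\Topic{Discussion}
Table~\ref{t:results} summarizes the bounds. Finite width is used only in
Lemma~\ref{l:complete}, to obtain the first frame. By Lemmas~\ref{l:sound},
\ref{l:complete} and~\ref{l:small}, the infimum of the values of all words, when
finite, is the least ratio of a pump of length at most $R'$. Hence it is attained,
and it is a rational number with polynomially many bits.

\begin{table}[ht]
\centering
\begin{tabular}{|l|l|l|}
\hline
Slaves & Earlier bounds & This paper\\
\hline
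forward only & \PSPACE-hard, in \EXPSPACE~\cite{nested} & \PSPACE-complete\\
bidirectional, finite width & \PSPACE-hard, in \EXPSPACE~\cite{bidir} & \PSPACE-complete\\
\hline
\end{tabular}
\caption{Emptiness of $\LS$-automata.}
\label{t:results}
\end{table}

\Topic{Concluding remarks}
Our argument relies on all matrices being nonnegative. It does not cover the signed
sums that \cite{bidir} treats under a bound on the width. A natural next question
is whether pumps can be adapted to automata of infinite width.

\appendix
\section*{Appendix}

Inequalities between vectors or matrices are entrywise. We write $Z$ for the matrix
of the same size as $M(u)$ whose only nonzero entry is a $1$ in the upper right
corner. Thus $M(u)Z=ZM(u)=Z$ and $\alpha_xZ\beta_y=1$.

\section{Proofs from Section~\ref{s:finite}}

\Paragraph{Overview}
We first show how to turn a run into a path, how to shorten a path, and how to
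iterate a cycle. We then prove Lemmas~\ref{l:sound} and~\ref{l:complete}, and
finish with the algorithm.

\subsection{Basic properties of paths}

\begin{lemma}\label{l:simple}
For every accepting run there is a path that defines an accepting run of no greater
value, and whose set $S$ at each cut consists exactly of the states of the slaves
crossing that cut.
\end{lemma}

\begin{proof}
We keep the word, the run of the master, and the silent positions. For each cut and
each state $q$, consider the nonempty accepting continuations of a slave that is in
state $q$ at that cut. If there are any, select the first move of one that
minimizes the pair (weight, length) lexicographically. After a \emph{go} move, the
rest of a minimal continuation is again minimal. So, by induction on the length,
following the selected moves produces a minimal continuation.

Let each non-silent slave keep its first move and follow the selected moves
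afterwards. It still accepts, and its value does not increase. Slaves in the same
state at the same cut now make the same move. The master states, the states of the
crossing slaves, and these moves form the required path.
\end{proof}

We write $u'\preceq u$ if $u'$ and $u$ have the same end configurations,
$A(u')=A(u)$, $\ell(u')\le\ell(u)$ and $r(u')\le r(u)$. In this case
$M(u')\le M(u)+(c(u')-c(u))Z$. Multiplying by $M(a)$ and $M(b)$ gives
\begin{equation}\label{e:replace}
au'b\preceq aub\qquad\text{and}\qquad
M(au'b)\le M(aub)+\bigl(c(u')-c(u)\bigr)Z .
\end{equation}

\begin{lemma}\label{l:short}
(1) If $asb$ is a path, $s$ is a cycle, $A(as)=A(a)$ and $A(sb)=A(b)$, then
$ab\preceq asb$.
(2) For every path $u$ there is a path $u'\preceq u$ with $|u'|\le L$. We call $u'$
a \emph{shortening} of $u$.
\end{lemma}

\begin{proof}
(1) By \eqref{e:product}, we have $A(asb)=A(ab)$,
$\ell(asb)=\ell(ab)+\ell(s)A(b)$ and $r(asb)=r(ab)+A(a)r(s)$.

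(2) Label each cut $u=ab$ with its configuration, $A(a)$ and $A(b)$. There are at
most $L$ labels. As long as $|u|>L$, two cuts have the same label, and by (1) we
can delete the cycle between them.
\end{proof}

\begin{lemma}\label{l:iterate}
If $h_1,\dots,h_m$ fit $g$, then $D(g,h_i)\ge0$ for all $i$, and
\[
M(gh_1g\cdots h_mg)=M(g)+\sum_iD(g,h_i)+\sum_{i<j}\kappa_g(h_i,h_j)\,Z .
\]
\end{lemma}

\begin{proof}
By \eqref{e:product},
\[
D(g,h_i)=\begin{pmatrix}0&\ell(gh_i)A(g)&c(gh_ig)-c(g)\\0&0&A(g)r(h_ig)\\0&0&0\end{pmatrix}\ge0 .
\]
Since $A(g)A(h_jg)=A(g)$, multiplying out gives
$D(g,h_i)M(h_jg)=D(g,h_i)+\kappa_g(h_i,h_j)Z$. Moreover,
$M(g)M(h_jg)=M(g)+D(g,h_j)$ and $ZM(h_jg)=Z$. The formula follows by induction
on~$m$.
\end{proof}

In particular, ratios are nonnegative, and replacing $x$ and $y$ in a pump by their
shortenings gives a pump of no greater ratio.

\subsection{The proof of Lemma~\ref{l:sound}}

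\begin{proof}
Let $(x,g,h,y)$ be a pump. Follow a path from an initial configuration to the base
at which $x$ starts, and continue with the blocks $xg(hg)^{k_j}y$ for
$j=1,2,\dots$, where $k_j\ge1$. All forward slaves stop because $A(x)=0$. The base
recurs and $N(hg)>0$, so the path defines an accepting run.

Let $z_j$ be the part of the path before block $j$, and let
$t=|z_jxg(hg)^{k_j}|$. By \eqref{e:sum} and Lemma~\ref{l:iterate},
\[
\frac{W_t}{N_t}=\frac{c(z_jx)+\alpha_xM(g)\beta_y+k_j\,\alpha_xD(g,h)\beta_y}
{N(z_jxg)+k_j\,N(hg)} .
\]
The path $z_j$ depends only on $k_1,\dots,k_{j-1}$. Choose the numbers $k_j$ in
turn so that this fraction is within $1/j$ of the ratio of the pump. Then the lower
limit of $W_t/N_t$ is at most that ratio.
\end{proof}

\subsection{The proof of Lemma~\ref{l:complete}}

For an integer $\nu\ge1$, we call a path \emph{$\nu$-lean} if each of its factors
$v$ satisfies $c(v)\le\nu|v|+CL^2$.

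\begin{lemma}\label{l:rank}
There is a bound $R\ge L$, at most doubly exponential in $|\nwa|+\log\nu$, such
that every $\nu$-lean path of length $R$ has a factor $g'hg$ with the following
properties: $g'$ and $g$ are nonempty, they have the same end configurations,
$M(g')=M(g)$, and $(g,h)$ is linear.
\end{lemma}

\begin{proof}
Let $u$ be $\nu$-lean and have no such factor. The \emph{rank} of a path $v$ is the
rank of $A(v)$ over the reals. For $\rho=n,n-1,\dots,-1$ we define $T_\rho$ so that
all factors of $u$ of length $T_\rho$ have rank at most $\rho$. No path has
negative rank, so $|u|<T_{-1}$, and we can take $R=T_{-1}$.

We start with $T_n=1$. Given $T=T_\rho$ with $\rho\ge0$, put
\[
\Lambda=L^2(CT^2+1)^{(n+2)^2},\qquad J=5\nu nC\Lambda T,\qquad m=nJ,\qquad
T_{\rho-1}=\Lambda(m+1)T .
\]
Each of the $n+1$ rounds raises $T$ to a polynomial power and multiplies it by an
exponential factor, so $R$ is at most doubly exponential.

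Suppose that a factor $v$ of length $T_{\rho-1}$ has rank at least $\rho$. Split it
into blocks $g_1\cdots g_k$ of length $T$. The rank of a product is at most the
rank of each factor, so every block has rank exactly $\rho$. Label $g_i$ with its
two end configurations, $M(g_i)$ and $A(g_{i+1}\cdots g_k)$. There are at most
$\Lambda$ labels, so some $m+1$ blocks have the same label. Let $g$ be one of these
blocks, let $h_1,\dots,h_m$ be the paths between consecutive ones, let $E=A(g)$,
and let $H$ be the last component of the label.

\emph{Each $h_i$ fits $g$.} The labels on the two sides of $h_i$ agree, so
$H=A(h_i)EH$. The matrix $EH$ belongs to a suffix of $v$, so its rank is at least
$\rho=\operatorname{rank}E$. Thus $EH$ and $E$ have the same column space, and
$E=EHY$ for some matrix $Y$. Therefore
\[
EA(h_i)E=EA(h_i)EHY=EHY=E .
\]

\emph{The cost of $v$ is quadratic.} By the assumption on $u$, no pair $(g,h_i)$ is
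linear. So for each $i$ there is a state at which both $\ell(gh_i)E$ and $r(h_ig)$
are positive. Some state serves $J$ of the $m=nJ$ indices, and
$\kappa_g(h_i,h_j)\ge1$ for any two of these. A factor of $v$ has the same matrix
as $gh_1g\cdots h_mg$, so Lemma~\ref{l:iterate} gives $c(v)\ge J(J-1)/2$. On the
other hand, leanness gives
\[
c(v)\le\nu\Lambda T(nJ+1)+CL^2\le\tfrac J5(J+2).
\]
As $J\ge5$, the two bounds contradict each other.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:complete}]
Let $R$ be given by Lemma~\ref{l:rank} for $\nu=\lceil\mu\rceil$. By
Lemma~\ref{l:simple}, we may assume that the run is defined by a path as in that
lemma. Write $\pi(s,t]$ for the factor of this path between cuts $s$ and $t$.

\emph{A cheap framed path.} By finite width, finitely many slaves cross a given cut
$s$, and each of them crosses finitely many cuts. All states in the configurations
are occupied by slaves, so $A(\pi(s,t])=0$ for all sufficiently large $t$. Choose a
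base that occurs infinitely often, a cut $t_0$ at which it occurs, and $t_1$ such
that $x=\pi(t_0,t_1]$ has $A(x)=0$. For each $t\ge t_1$, choose $y_t=\pi(t,t']$
that ends in this base and has $A(y_t)=0$. Then $(x,y_t)$ is a frame for
$u_t=\pi(t_1,t]$, and \eqref{e:sum} gives
\[
\alpha_xM(u_t)\beta_{y_t}-\mu N(u_t)\le W_t-\mu N_t+\mu N_{t_1}.
\]
The run has value below $\mu$ and $N_t\to\infty$, so the right side is unbounded
below. Fix $t$ for which it is less than $-\mu R$, and put $y=y_t$. For paths $u$
with the same end configurations as $u_t$, define
\[
F(u)=\alpha_xM(u)\beta_y-\mu N(u).
\]
Let $u$ be a shortest such path with $F(u)<-\mu R$. Since $F(u)\ge-\mu|u|$, we have
$|u|>R$. Every shorter path with these end configurations has a strictly greater
value of $F$.

\emph{The path $u$ is $\nu$-lean.} Let $u=avb$. If $|v|\le L$, then
$c(v)\le CL^2$. Otherwise, let $v'$ be a shortening of $v$. By minimality and
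\eqref{e:replace},
\[
0<F(av'b)-F(u)\le c(v')-c(v)+\mu N(v),
\]
and so $c(v)\le\nu|v|+CL^2$.

\emph{The pump.} Lemma~\ref{l:rank}, applied to the first $R$ steps of $u$, gives
$u=ag'hgb$ with $|g|,|h|\le R$. The path $ag'b$ is shorter than $u$, so
\[
0>F(u)-F(ag'b)=\alpha_xM(a)D(g,h)M(b)\beta_y-\mu N(hg).
\]
Since $D(g,h)\ge0$, inequality \eqref{e:reframe} yields
$0\le\alpha_{xa}D(g,h)\beta_{by}<\mu N(hg)$. Thus $N(hg)>0$, and $(xa,g,h,by)$ is a
pump of ratio less than $\mu$. Finally, replace $xa$ and $by$ by their shortenings.
\end{proof}

\subsection{The proof of Theorem~\ref{th:exp}}

\begin{proof}
Let $R$ be the bound for $\nu=\lfloor\lambda\rfloor+1$. We claim that some word has
value at most $\lambda$ if and only if some pump of length at most $R$ has ratio at
most $\lambda$. The ``if'' direction is Lemma~\ref{l:sound}. Conversely, suppose
that a word has value at most $\lambda$. For each $\mu\in(\lambda,\nu]$ it has an
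accepting run of value less than $\mu$, so Lemma~\ref{l:complete} gives a pump of
length at most $R$ and ratio less than $\mu$. There are finitely many pumps of
length at most $R$, so one of them has ratio at most $\lambda$.

\Paragraph{Algorithm}
Guess a base, together with a path of length at most $L$ that leads to it from an
initial configuration. Then guess $x$, $g$, $h$ and $y$, each of length at most
$R$. All paths are guessed one step at a time, and a step has a description of
polynomial size. For each path we keep only its end configurations, its length, its
number of non-silent steps, and its matrix, whose entries are at most $CR^2$. These
data suffice to check the definition of a pump and to compare its ratio with
$\lambda$. The space used is polynomial in the input size and $\log R$. By
Savitch's theorem, the problem is in \EXPSPACE.

\Paragraph{Hardness}
Let $\mathcal D_1,\dots,\mathcal D_k$ be deterministic finite automata over
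$\Sigma$. The master accepts $\#^k\Sigma^*\$^\omega$. At the $i$-th $\#$ it invokes
a forward slave that skips the letters $\#$, simulates $\mathcal D_i$, and accepts
on the first $\$$ if $\mathcal D_i$ is in an accepting state. Positions with
letters of $\Sigma$ are silent, and each $\$$ invokes a forward slave that reads
one letter and accepts. All weights are $0$. This NWA is forward-only, so it has
finite width. Some word has value at most $0$ exactly when the automata
$\mathcal D_i$ accept a common word, and Kozen's theorem applies.
\end{proof}

\section{Proofs from Section~\ref{s:pspace}}

\subsection{The proof of Lemma~\ref{l:small}}

\begin{proof}
Put $K=7CL$, $L_1=L(K+1)^{2n}$ and $R'=n!\,L_1$. Let $(x,g,h,y)$ be a pump of ratio
less than $\mu$; in particular, $\mu>0$. By the definition of $\kappa$, a linear
pair stays linear when either path is replaced by one that is below it in the order
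$\preceq$.

\Paragraph{Making $x$, $g$ and $y$ short}
Let $g'$ be a shortening of $g$, and let $h_k=(hg)^kh$. Then $h_k$ fits $g$, and
$c(g(h_kg)^j)=c(g(hg)^{(k+1)j})$ is affine in $j$. By Lemma~\ref{l:iterate}, the
pair $(g,h_k)$ is linear, and hence so is $(g',h_k)$. By \eqref{e:replace},
\[
\alpha_xD(g',h_k)\beta_y\le\alpha_xM(gh_kg)\beta_y+2c(g')
=k\,\alpha_xD(g,h)\beta_y+O(1)
\]
as $k\to\infty$, while $N(h_kg')\ge kN(hg)$. So for large $k$, the pump
$(x,g',h_k,y)$ has ratio less than $\mu$. After also shortening the frame, we may
assume that $|x|,|g|,|y|\le L$.

\Paragraph{Choosing $h$}
Fix $x$, $g$ and $y$, and choose $h$ as short as possible subject to giving a pump
of ratio less than $\mu$. For paths $v$ with the same end configurations as $h$,
define
\[
F(v)=\alpha_xM(gvg)\beta_y-\mu N(v),\qquad
\theta=\alpha_xM(g)\beta_y+\mu N(g)\ge0 .
\]
If $(g,v)$ is linear, then $(x,g,v,y)$ is a pump of ratio less than $\mu$ exactly
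when $F(v)<\theta$. Hence $F(h)<\theta$, whereas $F(v)\ge\theta$ for every
$v\preceq h$ that is shorter than $h$.

Suppose that $a,a'$ have the same end configurations and $A(a)=A(a')$, and likewise
for $b,b'$. Then
$\bigl(M(a)-M(a')\bigr)\bigl(M(b)-M(b')\bigr)=(\ell(a)-\ell(a'))(r(b)-r(b'))\,Z$.
The terms with $N$ cancel, so
\begin{equation}\label{e:four}
F(ab)-F(a'b)-F(ab')+F(a'b')=\bigl(\ell(a)-\ell(a')\bigr)\bigl(r(b)-r(b')\bigr).
\end{equation}

\Paragraph{One side of every cut is small}
We claim that
\begin{equation}\label{e:good}
\min\bigl(\ell(a)_q,\ r(b)_q\bigr)<K\quad\text{for every cut $h=ab$ and every $q\in Q$.}
\end{equation}
Otherwise $|a|,|b|>L$, so the shortenings $a'$ and $b'$ are strictly shorter than
$a$ and $b$. Hence $F(a'b),F(ab')\ge\theta$. Both vectors on the right of
\eqref{e:four} are nonnegative, and both are at least $K-CL=6CL$ at $q$. Also,
$F(a'b')\le c(xga'b'gy)\le36CL^2$. Thus
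\[
F(h)\ge2\theta-36CL^2+36C^2L^2\ge\theta,
\]
which is a contradiction.

\Paragraph{A short cycle}
If $|h|\le L_1$, we are done. Otherwise, label each cut $h=ab$ with its
configuration, $A(a)$, $A(b)$, and the entrywise minima $\min(\ell(a),K)$ and
$\min(r(b),K)$. There are at most $L_1$ labels. So $h=asb$, where $0<|s|\le L_1$
and the cuts before and after $s$ have the same label. For $k\ge0$, applying
\eqref{e:four} to $as^{k+1},as^k$ and $sb,b$ gives
\[
F(as^{k+2}b)-2F(as^{k+1}b)+F(as^kb)
=\bigl(\ell(as^{k+1})-\ell(as^k)\bigr)\bigl(r(sb)-r(b)\bigr).
\]
The rule $\ell(vs)=\ell(v)A(s)+\ell(s)$ has nonnegative integer coefficients, so
$\min(\ell(v),K)$ determines $\min(\ell(vs),K)$. It follows that
$\min(\ell(as^k),K)$ is the same for all $k$. For each $q$, \eqref{e:good} gives
$\ell(a)_q<K$ or $r(sb)_q<K$. In the first case the left vector on the right side
vanishes at $q$, and in the second case the right vector does. Therefore
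$F(as^kb)$ is affine in $k$.

By Lemma~\ref{l:short}(1), $ab\preceq h$, so $F(ab)\ge\theta>F(asb)$. Consequently,
$\alpha_xM(gas^kbg)\beta_y$ is affine in $k$ with a slope $\gamma<\mu N(s)$.

\Paragraph{The new pump}
Let $\hat s=s^{n!}$. The $n!$-th power of a partial function on $n$ points is
idempotent, so the empty path $\varepsilon$ fits $\hat s$. Put $\hat x=xga$ and
$\hat y=bgy$. By \eqref{e:reframe},
\[
\alpha_{\hat x}M(\hat s^{\,k+1})\beta_{\hat y}
\le\alpha_xM(ga\hat s^{\,k+1}bg)\beta_y=k\,n!\,\gamma+O(1).
\]
By Lemma~\ref{l:iterate}, the left side equals
\[
\alpha_{\hat x}M(\hat s)\beta_{\hat y}
+k\,\alpha_{\hat x}D(\hat s,\varepsilon)\beta_{\hat y}
+\tbinom k2\kappa_{\hat s}(\varepsilon,\varepsilon).
\]
Letting $k\to\infty$ shows that $\kappa_{\hat s}(\varepsilon,\varepsilon)=0$ and
$0\le\alpha_{\hat x}D(\hat s,\varepsilon)\beta_{\hat y}\le n!\,\gamma<\mu N(\hat s)$.
So $(\hat x,\hat s,\varepsilon,\hat y)$ is a pump of ratio less than $\mu$. After
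shortening its frame, its length is at most $R'$.
\end{proof}

\subsection{The proof of Theorem~\ref{th:pspace}}

\begin{proof}
By Lemma~\ref{l:small}, the proof of Theorem~\ref{th:exp} remains valid with $R'$
in place of $R$. Since $\log R'$ is polynomial in $|\nwa|$, the algorithm uses
polynomial space. The hardness reduction uses only forward slaves.
\end{proof}

\end{document}
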